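\documentclass{amsart}

\usepackage{mathtools,amssymb,amsthm,enumitem,booktabs}
\usepackage[hidelinks]{hyperref}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\Hyp}{\mathbb H}
\newcommand{\E}{\mathbb E}
\newcommand{\Pyr}{\mathcal P}
\newcommand{\M}{\mathcal M}
\newcommand{\X}{\mathcal X}
\newcommand{\Cyl}{\mathcal C}
\newcommand{\Hor}{\mathcal H}
\newcommand{\Rad}{\mathbf R}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\arsinh}{arsinh}
\DeclareMathOperator{\Exp}{Exp}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\Haus}{Haus}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\setlist[enumerate]{label=\textup{(\roman*)},leftmargin=2em,itemsep=0.25em}

\title[Radial Measures on Hyperbolic Spaces]{Radial Measures on Hyperbolic Spaces: All Pyramid Limits, Their Rigidity, and Sharp Railway Rates}
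\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine all weak pyramid limits of high-dimensional hyperbolic spaces with rotationally invariant probability measures, with no assumption on the radial laws or on the scales. The limits are direct sums of railway pyramids, Gaussian horocones, Gaussian cylinders, and a dissipated part. We decide which sums occur and when two of them are equal, and we obtain necessary and sufficient conditions for convergence to each limit. One ingredient is a cancellation theorem: the product of a measure on the line with the Gaussian pyramid determines that measure up to isometry, unless the measure is a $1$-Lipschitz image of the Gaussian. At a small scale $s$, every radial space lies within $Cs\log(1/s)$ of an explicit railway pyramid, uniformly in the dimension, and this order is optimal. For Poincar\'e beta balls, the exact order of convergence in Yokota's railway theorem is $\beta_n+|\beta_n\log n-\lambda|$.
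\end{abstract}

\maketitle

\section{Introduction}

Lipschitz functions on a round sphere of high dimension are almost constant. Gromov's pyramids \cite{Gromov,Shioya} describe what becomes visible when the metric of such a space is magnified. An mm-space is a complete separable metric space with a fully supported Borel probability measure, and $\X$ denotes the set of their isomorphism classes. We write $sX$ for $X$ with its metric multiplied by $s$. We write $Y\prec X$ if $Y$ is the target of a measure-preserving $1$-Lipschitz map from $X$. Pyramids are the nonempty, downward closed, directed, box-closed subsets of $\X$. Examples are $\Pyr(X)\coloneqq\{Y\mid Y\prec X\}$ and $\X$ itself. Under weak convergence they form a compact space, with a standard metric $d_\Pi$.

The basic limit is the Gaussian pyramid $\Pyr_{\Gamma^\infty}$. It is generated by the standard Gaussian spaces $(\R^k,|\cdot|,\gamma^k)$, and the spheres $S^n(\sqrt n)$ converge to it \cite[Theorem~7.40]{Shioya}. Convergence of metric transforms was studied in \cite{Kazukawa}, and convergence of cones of fixed curvature with convergent radial laws in \cite{EKM}.

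Yokota \cite{Y1} found a different limit in hyperbolic geometry. Let $\mathrm P\mathbb B^n_\beta$ be the Poincar\'e ball with the probability measure proportional to $(1-|x|^2)^{\beta-1}dx$. The main theorem of \cite{Y1} is that
\begin{equation}\label{eq:yokota}
\Pyr(\beta_n\mathrm P\mathbb B^n_{\beta_n})\longrightarrow\Pyr^\star_\lambda
\qquad\text{if }\beta_n\to0\text{ and }\beta_n\log n\to\lambda\in[0,\infty),
\end{equation}
where $\Pyr^\star_\lambda$ is generated by star-shaped trees with shifted exponential laws on their branches. The other three regimes of the beta family are treated in the same paper. For general radial measures, \cite[Theorem~1.1]{Y2} gives convergence to a pyramid $\Pyr_{\le D}$ of all spaces of diameter at most $D$, assuming that the scale and the rescaled radial fluctuation tend to zero and that an effective radius converges. For the asymmetric Funk metric, \cite[Section~3]{Y3} obtains horocone limits at unit scale from convergent height laws.

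Here we allow every radial law and every scale, and we prove the converse statements as well. A \emph{radial space} in $\Hyp^n$, $n\ge2$, is the mm-space given by a probability measure invariant under the rotations about an origin. Its random radius is denoted by $\Rad$. Throughout, $X_n$ is a radial space in $\Hyp^n$ with radius $\Rad_n$, the numbers $s_n>0$ are arbitrary, and
\[\ell_n\coloneqq\log(2\sqrt n).\]

The limits are built from three families of \emph{models}, indexed by a probability measure $\nu$ on $\R$. For $a\ge0$ and $s>0$, the \emph{cylinder} $\Cyl_a(\nu)$ and the \emph{horocone} $\Hor_s(\nu)$ are generated by the spaces $(\R\times\R^k,\nu\otimes\gamma^k)$, $k\ge1$, in which $(t,x)$ and $(t',x')$ have distance $D(t,t',|x-x'|)$. The kernel $D=D(t,t',w)$ is given respectively by
\begin{equation}\label{eq:kernels}
D^2=(t-t')^2+a^2w^2,\qquad
\cosh\frac Ds=\cosh\frac{t-t'}s+\frac12e^{(t+t')/s}w^2 .
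\end{equation}
The second formula describes $s\Hyp^{k+1}$ in horospherical coordinates. The \emph{railway pyramid} $\Hor_0(\nu)$ is generated by the trees obtained by gluing finitely many copies of $\R$ along $(-\infty,0]$. The $i$th copy carries $p_i\nu$, with arbitrary positive weights of sum one, and points $t,t'$ on different copies have distance $\max\{|t-t'|,t+t'\}$. The four limits of \cite{Y1} are
\[
\begin{gathered}
\Pyr^\star_\lambda=\Hor_0(\tfrac\lambda2+\Exp(1)),\qquad \Pyr_{\le1}=\Hor_0(\delta_{1/2}),\\
F_a(\Pyr_{\Gamma^\infty})=\Hor_1(\delta_{\log a}),\qquad \Pyr_{\Gamma^\infty}=\Cyl_1(\delta_0).
\end{gathered}
\]
Adding a number to a measure means translating it. Following Miyamoto \cite{Miyamoto}, $\sum_j\Pyr_j^{p_j}$ denotes the direct sum, in which the pyramids $\Pyr_j$ have masses $p_j$ and lie infinitely far apart.

\begin{thm}[All limits]\label{thm:all}
A pyramid is a weak subsequential limit of $\Pyr(s_nX_n)$ for some $(X_n)$ and $(s_n)$ if and only if it has one of the forms
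\begin{align}
&\X^{p_0}+\sum_{j\ge1}\Cyl_{a_j}(\nu_j)^{p_j},&&a_j\in[0,\infty),\tag{I}\\
&\X^{p_0}+\Hor_s(\nu_1)^{p_1}+\sum_{j\ge2}\Cyl_0(\nu_j)^{p_j},&&s\in[0,\infty),\tag{II}
\end{align}
where $p_j\ge0$, $\sum_{j\ge0}p_j=1$, and the $\nu_j$ are probability measures on $\R$. Each such pyramid is the limit of a full sequence.
\end{thm}

The summands correspond to the clusters of the law of $s_n\Rad_n$ and are read off from Table~\ref{tab}; see Theorem~\ref{thm:sum}.

\begin{table}[t]
\centering\small
\renewcommand{\arraystretch}{1.25}
\begin{tabular}{@{}lll@{}}
\toprule
regime & parameter condition & pyramid\\
\midrule
railway & $s=0,\ b\in\R$ & $\Hor_0(\nu+b)$\\
horocone & $0<s<\infty,\ b\in\R$ & $\Hor_s(\nu+b)$\\
cylinder & $s=\infty,\ 0<a<\infty$ & $\Cyl_a(\nu)$\\
line & $s<\infty,\ b=-\infty$; or $s=\infty,\ a=0$ & $\Cyl_0(\nu)$\\
dissipation & $s<\infty,\ b=+\infty$; or $s=\infty,\ a=\infty$ & $\X$\\
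\bottomrule
\end{tabular}
\medskip
\caption{The limit when $s_n\Rad_n-m_n$ converges in law to $\nu$, with $m_n\ge0$. Here $s=\lim s_n$, $b=\lim(m_n-s_n\ell_n)$, and $a=\lim s_n\sinh(m_n/s_n)/\sqrt n$.}
\label{tab}
\end{table}

Call $(s,\nu)$ \emph{nondegenerate} if $s>0$ or $\nu((0,\infty))>0$. In the remaining case $\Hor_0(\nu)=\Cyl_0(\nu)$ by definition. Write $\nu\sim_a\nu'$ if an isometry of $\R$ carries $\nu$ to $\nu'$, or if both measures are images of $\gamma^1$ under $a$-Lipschitz maps.

\begin{thm}[Rigidity]\label{thm:rigid}
\leavevmode
\begin{enumerate}
\item If $(s,\nu)$ is nondegenerate, then $\Hor_s(\nu)$ is not a cylinder, and $\Hor_s(\nu)=\Hor_{s'}(\nu')$ implies $s=s'$ and $\nu=\nu'$.
\item $\Cyl_a(\nu)=\Cyl_{a'}(\nu')$ if and only if $a=a'$ and $\nu\sim_a\nu'$.
\end{enumerate}
\end{thm}

\begin{thm}[Criteria for convergence]\label{thm:iff}
\leavevmode
\begin{enumerate}
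\item Let $(s,\nu)$ be nondegenerate. Then $\Pyr(s_nX_n)\to\Hor_s(\nu)$ if and only if $s_n\to s$ and $s_n(\Rad_n-\ell_n)$ converges in law to $\nu$.
\item Let $r_n$ be a median of $\Rad_n$. Then $\Pyr(s_nX_n)\to\Cyl_a(\nu)$ if and only if the following two conditions hold. First, $s_n(\Rad_n-r_n)$ is tight and all its limit laws $\nu'$ satisfy $\nu'\sim_a\nu$. Second, $s_n\arsinh(n^{-1/2}\sinh\Rad_n)\to a$ in probability, and $s_n\to\infty$ in case $a>0$.
\item In general, $\Pyr(s_nX_n)$ converges if and only if all subsequences as in Theorem~\ref{thm:sum} give the same weighted list of summands other than $\X$, up to order and the identifications above.
\end{enumerate}
\end{thm}

For example, radial spaces converge to $\Pyr^\star_\lambda$ exactly when $s_n\to0$ and $s_n(\Rad_n-\frac12\log n)$ converges in law to $\frac\lambda2+\Exp(1)$. Taking $\nu=\delta_{D/2}$ shows that the sufficient conditions of \cite{Y2} for convergence to $\Pyr_{\le D}$ are necessary when $D>0$. In the railway regime we also find the speed of convergence. The letter $C$ denotes absolute constants.

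\begin{thm}[Sharp railway rates]\label{thm:rate}
Let $n\ge2$.
\begin{enumerate}
\item Let $X$ be any radial space in $\Hyp^n$, let $0<s\le1/2$, and let $\nu$ be the law of $s(\Rad-\ell_n)$. Then
\[d_\Pi(\Pyr(sX),\Hor_0(\nu))\le Cs\log(1/s).\]
If $\nu=\delta_{1/2}$ and $s$ is below an absolute constant, the left-hand side is at least $\frac1{16}s\log(1/s)$.
\item For $0<\beta\le1/2$ and $\lambda\ge0$,
\[d_\Pi(\Pyr(\beta\,\mathrm P\mathbb B^n_\beta),\Pyr^\star_\lambda)\le C\bigl(\beta+|\beta\log n-\lambda|\bigr).\]
Under the hypotheses of \eqref{eq:yokota}, the reverse inequality holds for $\beta=\beta_n$ and all large $n$, with a constant $c_\lambda>0$ in place of $C$.
\end{enumerate}
\end{thm}

The railway estimates use the description of measurements by radial profiles from \cite{Y1}. We replace the compactness argument of that paper by concentration on the single sphere of radius $\ell_n$, and its separated blocks by a coding of the profiles at all angular scales. The horocone and cylinder rows of Table~\ref{tab} follow from the sphere--Gaussian comparison of \cite{Shioya}. They have directed counterparts in \cite{Y3}, from which we take the word horocone, and we claim no new method for these two rows. Radial laws that are not tight are handled by concentration-compactness \cite{Lions,MV} and by Miyamoto's direct sums.

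Rigidity needs other arguments, because the Gaussian factor can absorb the radial one, as it does in the Gaussian regime of \cite{Y1}. We use Ehrhard's symmetrization \cite{Ehrhard} to turn an inclusion of pyramids into a coupling of the radial laws. For cylinders, equality of pyramids then produces a random nonexpanding map of the line with a stationary measure. We analyze it through its two-point motion, a standard device for iterated random functions (see \cite{DF} for background).

\section{Preliminaries}

\subsection{Pyramids and measurements}

We refer to \cite{Shioya,OS} for the box distance $\Box$ and for the facts in this paragraph. A probability measure on a pseudometric space stands for the mm-space on its support in the metric quotient. The pyramid generated by a directed family is the box closure of the union of the associated pyramids. Let $Q=[-R,R]^N$ carry the maximum norm $\|\cdot\|$. A \emph{measurement} of an mm-space is the law of a $1$-Lipschitz map into $Q$. The measurements of the members of a pyramid $\Pyr$ form a set $\M(\Pyr)=\M(\Pyr;N,R)$, which is compact for the Prokhorov distance $d_P$. The measurements of a generating family are dense in it. Weak convergence of pyramids is equivalent to Hausdorff convergence of these sets for all $N$ and $R$, and
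\begin{equation}\label{eq:dPi}
d_\Pi(\Pyr,\mathcal Q)=\sum_{N\ge1}\frac1{2N2^N}\Haus\bigl(\M(\Pyr;N,N),\M(\mathcal Q;N,N)\bigr).
\end{equation}

Recall that $d_P$ is at most the total variation distance. It is also at most $\eps$ for the laws of two variables that are $\eps$-close outside an event of probability $\eps$.

\begin{lem}\label{lem:ext}
\leavevmode
\begin{enumerate}
\item Let $G$ be a subset of a pseudometric space, and let $f\colon G\to Q$ satisfy $\|f(x)-f(y)\|\le d(x,y)+\eps$. Some $1$-Lipschitz map from the whole space to $Q$ is $\eps$-close to $f$ on $G$. The same holds with target $\R$.
\item If $\Psi(t,\theta)$ is Borel and $1$-Lipschitz in the real variable $t$, then for all probability measures $\nu,\nu',\sigma$,
\[d_P(\Psi_*(\nu\otimes\sigma),\Psi_*(\nu'\otimes\sigma))\le d_P(\nu,\nu').\]
\end{enumerate}
\end{lem}
\begin{proof}
For (i), take $\inf_{y\in G}(f_i(y)+d(\cdot,y))$ in each coordinate, and truncate if the target is $Q$. For (ii), the inequality defining $d_P(\nu,\nu')$ passes to the images under each $\Psi(\cdot,\theta)$, and we integrate it in $\theta$.
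\end{proof}

We say that $f$ in (i) is $1$-Lipschitz \emph{up to} $\eps$. By the case $\eps=0$, Lipschitz maps may always be taken to be defined on the ambient space. Hence changing the law of the radial coordinate, in a model or in $sX$, moves the measurement sets by at most the Prokhorov distance of the two laws.

\subsection{Direct sums}

Given at most countably many pyramids $\Pyr_j$ and weights $p_j$ of sum one, $\sum_j\Pyr_j^{p_j}$ consists of the mm-spaces whose measure has the form $\sum_jp_j(f_j)_*\mu_{Y_j}$, with $Y_j\in\Pyr_j$ and $f_j$ $1$-Lipschitz. Summands of weight zero are omitted. Thus
\begin{equation}\label{eq:minkowski}
\M\Bigl(\sum_j\Pyr_j^{p_j}\Bigr)=\Bigl\{\sum_jp_j\pi_j\Bigm|\pi_j\in\M(\Pyr_j)\Bigr\}.
\end{equation}
The set $\M(\X)$ contains every probability measure on $Q$, so summands equal to $\X$ can be merged.

The observable diameter $\operatorname{ObsDiam}(Y;-\kappa)$ is the supremum, over $1$-Lipschitz $f\colon Y\to\R$, of the least length of an interval of $f_*\mu_Y$-mass at least $1-\kappa$. A pyramid has \emph{finite observable diameter} if this quantity is bounded over its members for each $\kappa\in(0,1)$.

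\begin{thm}[Miyamoto {\cite[Theorems~1.1 and~1.3]{Miyamoto}}]\label{thm:miy}
A direct sum of pyramids is a pyramid. If all $\Pyr_j$ have finite observable diameter, then $\X^{p_0}+\sum_{j\ge1}\Pyr_j^{p_j}$ determines $p_0$ and, up to order, the list of pairs $(p_j,\Pyr_j)$ with $j\ge1$ and $p_j>0$.
\end{thm}

All three models have finite observable diameter. Indeed, restrict $t$ to a compact interval of nearly full $\nu$-mass. In a railway tree this part has diameter bounded independently of the tree. In the other models a $1$-Lipschitz function differs there by a bounded amount from its restriction to one level $t=t_0$. That restriction is Lipschitz in $x$ with a constant independent of $k$, so Gaussian concentration applies. The resulting bounds pass to box limits after a small increase of $\kappa$.

\subsection{Spheres and hyperbolic distance}

Let $\sigma$ be the uniform probability measure on $S^{n-1}$, $n\ge2$. We use the metric
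\[w=w(\theta,\theta')\coloneqq\sqrt n\,|\theta-\theta'|.\]
We also use Wendel's inequality \cite{Wendel}: for $x>0$ and $0<\beta<1$,
\[\Bigl(\frac x{x+\beta}\Bigr)^{1-\beta}\le\frac{\Gamma(x+\beta)}{x^\beta\Gamma(x)}\le1.\]

\begin{lem}\label{lem:sphere}
\leavevmode
\begin{enumerate}
\item If $F\colon S^{n-1}\to\R^N$ is $1$-Lipschitz with mean $\bar F$, then $\sigma(\|F-\bar F\|>y)\le CNe^{-y}$.
\item There is a $1$-Lipschitz map $u\colon S^{n-1}\to[0,1]$ with uniform law.
\item Two Borel sets of measure at least $\frac12-\eps$, where $\eps\le\frac14$, have distance at most $8\sqrt\eps$.
\end{enumerate}
\end{lem}
\begin{proof}
Assertion (i) follows from L\'evy's concentration inequality \cite{Ledoux}, applied to each coordinate. For (ii), the latitude $\arcsin\theta_1$ is $\pi/(2\sqrt n)$-Lipschitz, and its density is at most $\Gamma(\frac n2)/(\sqrt\pi\,\Gamma(\frac{n-1}2))\le\sqrt{n/2\pi}$. Compose it with its distribution function.

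For (iii), let $A,B$ have distance $w_0>0$. The function $\min\{\dist(\cdot,A),w_0\}$ has variance at least $w_0^2/16$, and its gradient vanishes almost everywhere on $A\cup B$. The sphere of radius $\sqrt n$ has spectral gap $(n-1)/n\ge1/2$. Therefore $w_0^2/16\le2\cdot2\eps$.
\end{proof}

In polar coordinates $(r,\theta)$, the hyperbolic law of cosines reads
\begin{equation}\label{eq:cos}
\begin{split}
\cosh d_{\Hyp}&=\cosh(r-r')+\frac{w^2}{2n}\sinh r\sinh r'\\
&=\Bigl(1-\frac{w^2}{4n}\Bigr)\cosh(r-r')+\frac{w^2}{4n}\cosh(r+r').
\end{split}
\end{equation}
Put $d=s\,d_{\Hyp}$, and call $t=s(r-\ell_n)$ the \emph{height}. The second expression gives $e^{d/s}\ge\frac12w^2e^{(t+t')/s}$, so
\begin{equation}\label{eq:lower}
d\ge\max\{|t-t'|,\ t+t'+2s\log w-s\}.
\end{equation}
For two points of equal height $t$, the first expression and $\sinh r\le\sqrt n\,e^{t/s}$ give
\begin{equation}\label{eq:upper}
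d\le2s\arsinh(e^{t/s}w/2)\le\min\{se^{t/s}w,\ 2s\log(1+e^{t/s}w)\}.
\end{equation}

\section{Railway-pyramid regime}

In this section $0<s\le1/2$, $X$ is a radial space in $\Hyp^n$, and $\nu$ is the law of its height $T$. We regard $sX$ as the space of pairs $(t,\theta)$ with the measure $\nu\otimes\sigma$ and the pseudometric $d$. The \emph{exponential case} is the case $\nu=b+\Exp(1)$ with $b\ge0$. In that case a translation by $c$ moves $\nu$ by at most $|c|$ in total variation. Put $\omega\coloneqq s$ in the exponential case and $\omega\coloneqq s\log(1/s)$ otherwise.

\subsection{The two inclusions}

A \emph{profile} is a $1$-Lipschitz map $\R\to Q$. A random profile is \emph{admissible} if it is independent of $T$ and its restriction to $(-\infty,0]$ is deterministic.

\begin{lem}\label{lem:profile}
For every admissible $g$, the law of $g(T)$ belongs to $\M(\Hor_0(\nu))$. The laws given by finitely valued admissible $g$ are dense in this set.
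\end{lem}
\begin{proof}
A $1$-Lipschitz map from a railway tree to $Q$ is a finite family of profiles that agree on $(-\infty,0]$. This proves the second assertion. The profiles with a given restriction to $(-\infty,0]$ form a compact metrizable space under locally uniform convergence. Hence every admissible $g$ is an almost sure limit of finitely valued ones, and the first assertion follows by closedness.
\end{proof}

\begin{prop}[Upper inclusion]\label{prop:up}
Every measurement of $sX$ is within $CN\omega$ of $\M(\Hor_0(\nu))$.
\end{prop}
\begin{proof}
Let $\Psi\colon s\Hyp^n\to Q$ be $1$-Lipschitz. Extend $\Psi(t,\theta)$ to $t<-s\ell_n$ by its value at the origin, and put $\bar\Psi(t)=\int\Psi(t,\theta)\,d\sigma$. For $t\le0$, let $V_t(\theta)=s^{-1}\|\Psi(t,\theta)-\bar\Psi(t)\|$. By \eqref{eq:upper} and Lemma~\ref{lem:sphere}(i),
\[\sigma(V_t>y)\le CNe^{-y}.\]
Define $g_\theta(t)=\bar\Psi(t)$ for $t\le0$ and $g_\theta(t)=\Psi(t-sV_0(\theta),\theta)$ for $t\ge sV_0(\theta)$. In between, let $g_\theta$ run along the segment from $\bar\Psi(0)$ to $\Psi(0,\theta)$ at unit speed. This random profile is admissible, and
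\[\|g_\theta(t)-\Psi(t,\theta)\|\le sV_{\min\{t,0\}}(\theta).\]
Taking $y=\log(1/s)$ proves the general estimate. In the exponential case, $\Psi(T,\theta)=g_\theta(T+sV_0(\theta))$. Conditioning on $\theta$ shows that its law is within $s\,\E V_0\le CNs$ of the law of $g_\theta(T)$ in total variation.
\end{proof}

For the other inclusion we arrange the profiles on an interval. Profiles that separate late are allowed to lie close together.

\begin{prop}[Lower inclusion]\label{prop:low}
Every element of $\M(\Hor_0(\nu))$ is within $CN\omega$ of a measurement of $sX$.
\end{prop}
\begin{proof}
By Lemma~\ref{lem:profile}, it suffices to treat finitely many profiles with positive weights that agree on $(-\infty,0]$. Put $L=2N$ and $\delta=Ls$.

\textbf{Step 1: coding.}
The \emph{word} of a profile $g$ is the sequence $\lfloor g(j\delta)/\delta\rfloor\in\mathbb Z^N$, $j\ge0$. The letter of index $0$ is common to all the profiles, and consecutive letters differ by an element of $\{-1,0,1\}^N$. So there are at most $3^{Nj}$ prefixes ending at index $j$. Order the profiles lexicographically by their words. Assign to them consecutive subintervals of $[0,1]$ whose lengths are their weights, and let $g_u$ be the profile assigned to $u$. We ignore the finitely many endpoints.

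For $j\ge1$, each prefix ending at index $j$ occupies an interval. Let $E_j$ be the set of left endpoints of these intervals, and put
\[
\begin{gathered}
\varphi_j(u)=-\log\dist(u,E_j),\qquad \xi(u)=\max_{j\ge1}(\varphi_j(u)-Lj)^+,\\
\zeta(u)=\max_{j\ge1}\varphi_j(u)\mathbf 1_{\{\varphi_j(u)>Lj\}}.
\end{gathered}
\]
The maxima exist because $\bigcup_jE_j$ is finite. We have $0\le\xi\le\zeta$. Since $3e^{-3/2}<1$,
\begin{equation}\label{eq:moment}
\int_0^1e^{\zeta/4}\,du\le1+\sum_{j\ge1}2\cdot3^{Nj}\int_0^{e^{-Lj}}x^{-1/4}\,dx=1+\frac83\sum_{j\ge1}(3e^{-3/2})^{Nj}\le C.
\end{equation}
With $u=u(\theta)$ from Lemma~\ref{lem:sphere}(ii), the measure to be approximated is the law of $g_u(t)$ on $sX$. Define
\[\tau=t-s\xi(u),\qquad f(t,\theta)=g_u(\tau).\]

\textbf{Step 2: a distance estimate.}
Let primes refer to a second point. We claim that
\begin{equation}\label{eq:claim}
\|f-f'\|\le\max\{|\tau-\tau'|,\ d+s\}+3\delta.
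\end{equation}
If the words of $g_u$ and $g_{u'}$ agree at all indices less than $j$, then $\|g_u-g_{u'}\|\le3\delta$ on $(-\infty,j\delta]$. This proves \eqref{eq:claim} when the words are equal. Otherwise let $j$ be the first index at which they differ. Changing from one profile to the other at time $\min\{\tau,\tau',j\delta\}$ gives
\[\|f-f'\|\le\max\{|\tau-\tau'|,\ \tau+\tau'-2j\delta\}+3\delta.\]
A point of $E_j$ lies between $u$ and $u'$. Hence $w\ge|u-u'|\ge e^{-\xi(u)-Lj}$, and likewise with $\xi(u')$. By \eqref{eq:lower}, $d+s\ge\tau+\tau'-2j\delta$, which proves \eqref{eq:claim}.

\textbf{Step 3: general laws.}
By \eqref{eq:moment}, the set $G=\{\zeta(u)\le4\log(1/s)\}$ has measure at least $1-Cs$. On $G$ we have $|\tau-\tau'|\le d+4s\log(1/s)$ and $\|f-g_u(t)\|\le4s\log(1/s)$. Now \eqref{eq:claim} and Lemma~\ref{lem:ext}(i) give the assertion.

\textbf{Step 4: the exponential case.}
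Take instead $G=\{t\ge2s\zeta(u)\}$. Its complement has measure at most $2s\,\E\zeta\le Cs$. We show that $|\tau-\tau'|\le d+s$ on $G$. This is clear if $|\xi(u)-\xi(u')|\le1$, so suppose that $\xi(u')>\xi(u)+1$. Choose $j$ with $\xi(u')=\varphi_j(u')-Lj$. Then $\varphi_j(u)<\varphi_j(u')-1$, and
\[w\ge|u-u'|\ge(e-1)e^{-\varphi_j(u')}\ge e^{-\zeta(u')}.\]
We have $\tau'-\tau\le t'-t\le d$. Using $t'\ge2s\zeta(u')$ and \eqref{eq:lower}, we also have
\[\tau-\tau'\le t-t'+s\zeta(u')\le t+t'-2s\zeta(u')\le d+s.\]
Thus $f$ is $1$-Lipschitz up to $4\delta$ on $G$. Its law is within $s\,\E\xi\le Cs$ of the law of $g_u(t)$ in total variation. Lemma~\ref{lem:ext}(i) again gives the assertion.
\end{proof}

\subsection{Beta balls}

\begin{lem}\label{lem:beta}
Let $\Rad$ be the radius of $\mathrm P\mathbb B^n_\beta$, with $n\ge2$ and $\beta\le1/2$. At $y\ge0$, the density of $\beta(\Rad-\log n)$ is at least $e^{-y}(1-2\beta-2e^{-y/\beta})$. In particular, its law is within $4\beta$ of $\Exp(1)$ in total variation.
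\end{lem}
\begin{proof}
By polar integration \cite[Lemma~3.1]{Y1}, the density is
\[\frac{\Gamma(n/2+\beta)}{\Gamma(n/2)\Gamma(1+\beta)}\,\frac{\tanh^{n-1}(r/2)}{\cosh^{2\beta}(r/2)},\qquad r=\log n+y/\beta.\]
By Wendel's inequality, the first factor is at least $(1-\beta)(n/2)^\beta\ge(1-2\beta)n^\beta$. Also $\cosh^{-2\beta}(r/2)\ge e^{-\beta r}$ and $\tanh^{n-1}(r/2)\ge1-2ne^{-r}$. This gives the lower bound. The total variation distance is therefore at most $\int_0^\infty e^{-y}(2\beta+2e^{-y/\beta})\,dy\le4\beta$.
\end{proof}

\begin{proof}[Proof of the upper bounds in Theorem~\ref{thm:rate}]
Propositions~\ref{prop:up} and~\ref{prop:low} and \eqref{eq:dPi} give $d_\Pi(\Pyr(sX),\Hor_0(\nu))\le C\omega$, which proves the bound in (i). For (ii), take $s=\beta$. By Lemma~\ref{lem:beta}, the height law of the beta ball is within $5\beta+\frac12|\beta\log n-\lambda|$ of $\frac\lambda2+\Exp(1)$ in Prokhorov distance. Replace it by the latter law, using Lemma~\ref{lem:ext}(ii), and apply the exponential case.
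\end{proof}

\section{Completion of the classification}

\subsection{One radial cluster}

\begin{prop}\label{prop:local}
Let $m_n\ge0$, and suppose that the law $\nu_n$ of $s_n\Rad_n-m_n$ converges weakly to a probability measure $\nu$. If the extended real limits in Table~\ref{tab} exist, then $\Pyr(s_nX_n)$ converges to the pyramid listed there.
\end{prop}
\begin{proof}
The railway row follows from the upper bound in Theorem~\ref{thm:rate}(i) and Lemma~\ref{lem:ext}(ii). For the other rows, use the coordinate $t=s_nr-m_n\ge-m_n$, and put
\[\alpha_n(t)=\frac{s_n}{\sqrt n}\sinh\frac{m_n+t}{s_n},\qquad S_n(x)=2s_n\sinh\frac x{2s_n}.\]
By \eqref{eq:cos}, the distance of $s_nX_n$ is a function $D_n(t,t',w)$ with
\begin{equation}\label{eq:Dn}
S_n(D_n)^2=S_n(t-t')^2+\alpha_n(t)\alpha_n(t')w^2.
\end{equation}
Two estimates control $\alpha_n$. First,
\begin{equation}\label{eq:alpha}
0\le s_ne^{(t+m_n-s_n\ell_n)/s_n}-\alpha_n(t)\le s_n/\sqrt n.
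\end{equation}
Second, $0\le\alpha_n'\le n^{-1/2}+\alpha_n/s_n$. If $s=\infty$, the Lipschitz constant of $\log(1+\alpha_n)$ therefore tends to zero, and $\alpha_n\to a$ uniformly on bounded sets. Fix $N$ and $R$. Below, $I$ is a compact interval, which is enlarged to $\R$ after $n\to\infty$. By tightness, the mass outside $I$ is then negligible.

\emph{Line.} In both cases $\alpha_n\to0$ uniformly on $I$. If $\Psi$ is $1$-Lipschitz, then $\Psi(t,\cdot)$ is $\alpha_n(t)$-Lipschitz for $w$. By Lemma~\ref{lem:sphere}(i), the difference between $\Psi$ and its spherical mean tends to zero in probability, uniformly in $\Psi$. The mean gives a measurement of $(\R,\nu_n)$. Conversely, $(\R,\nu_n)\prec s_nX_n$. So the limit is $\Cyl_0(\nu)$.

\emph{Dissipation.} For each $w_0>0$, we have $D_n\to\infty$ uniformly for $t,t'\in I$ and $w\ge w_0$. This follows from \eqref{eq:lower} if $s<\infty$, and from \eqref{eq:Dn} if $s=\infty$. Given a finitely supported probability measure $\sum q_i\delta_{z_i}$ on $Q$, choose disjoint closed intervals $J_i\subset[0,1]$ of lengths $(1-\eps)q_i$. The map sending $I\times u^{-1}(J_i)$ to $z_i$ is $1$-Lipschitz for large $n$. Extend it and let $\eps\downarrow0$. Every probability measure on $Q$ is thus a limit of measurements.

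\emph{Horocone and cylinder.} In the horocone row, translating $t$ reduces us to $b=0$. In both rows $m_n\to\infty$, and $D_n$ converges locally uniformly to the kernel $D$ in \eqref{eq:kernels}. The kernels are nondecreasing in $w$, and $D\to\infty$ as $w\to\infty$, uniformly on $I^2$. Hence, whenever $c_n\to1$,
\begin{equation}\label{eq:trunc}
\sup_{t,t'\in I,\ w\ge0}\bigl|\min\{D_n(t,t',c_nw),2R\}-\min\{D(t,t',w),2R\}\bigr|\to0.
\end{equation}
The map $x\mapsto x/|x|$ sends $\gamma^n$ to $\sigma$. It is $(1-n^{-1/4})^{-1}$-Lipschitz into $(S^{n-1},w)$ on $G_n=\{|x|\ge\sqrt n-n^{1/4}\}$, and $\gamma^n(G_n)\to1$. By \eqref{eq:trunc}, every $1$-Lipschitz map $s_n\Hyp^n\to Q$ pulls back to a map on $I\times G_n$ that is $1$-Lipschitz for $D$ up to $o(1)$. By Lemma~\ref{lem:ext}, all limits of measurements of $s_nX_n$ are measurements of the model.

Conversely, $\theta\mapsto\sqrt n(\theta_1,\dots,\theta_k)$ is $1$-Lipschitz, and its law converges to $\gamma^k$. A $1$-Lipschitz map from the $k$th generator to $Q$ therefore pulls back to maps on $s_nX_n$ whose laws converge to its own. These maps are $1$-Lipschitz up to $o(1)$ on $I\times S^{n-1}$. Lemma~\ref{lem:ext}(i) gives the other inclusion.
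\end{proof}

\subsection{Arbitrary radial laws}

Let $\rho_n$ be the law of $s_n\Rad_n$. The next lemma is the usual concentration-compactness decomposition \cite{Lions,MV}.

\begin{lem}\label{lem:cc}
Every subsequence has a further subsequence with at most countably many sequences of centers $m_n^j\ge0$, $j=1,2,\dots$, possibly none, such that the following hold.
\begin{enumerate}
\item $|m_n^i-m_n^j|\to\infty$ for $i\ne j$.
\item $\rho_n(m_n^j+\cdot)\to p_j\nu_j$ vaguely, where $p_j>0$ and $\nu_j$ is a probability measure.
\item For each $\eta>0$ there is a finite $J$ with this property: if $|x_n-m_n^j|\to\infty$ for all $j\le J$ along a subsequence, then all vague limits of $\rho_n(x_n+\cdot)$ along it have mass at most $\eta$.
\end{enumerate}
\end{lem}
\begin{proof}
After $J$ centers have been chosen, let $\eta_J$ be the supremum of the masses of the vague limits in (iii). Stop if $\eta_J=0$. Otherwise pass to a subsequence and choose a further center with $p_{J+1}\ge\eta_J/2$. It is bounded below, so adding a constant makes it nonnegative. If the process does not stop, take a diagonal subsequence. Properties (i) and (ii) imply $\sum p_j\le1$, and so $\eta_J\to0$.
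\end{proof}

\begin{thm}[Identification of the limit]\label{thm:sum}
Take a subsequence as in Lemma~\ref{lem:cc} along which the limits in Table~\ref{tab} exist for every center. Let $\mathcal Q_j$ be the pyramid that the table assigns to $(m_n^j)$ and $\nu_j$, and put $p_0=1-\sum_{j\ge1}p_j$. Then, along this subsequence,
\[\Pyr(s_nX_n)\longrightarrow\mathcal Q\coloneqq\X^{p_0}+\sum_{j\ge1}\mathcal Q_j^{p_j}.\]
\end{thm}
\begin{proof}
Fix $N$, $R$, and $\eta>0$. Take $J$ as in Lemma~\ref{lem:cc}(iii), so large that also $\sum_{j>J}p_j\le\eta$. Choose $L_n\to\infty$ so slowly that, for $j\le J$, the intervals of radius $2L_n$ about $m_n^j$ are eventually disjoint, and the intervals of radii $L_n$ and $2L_n$ both have $\rho_n$-mass tending to $p_j$. Let $X_n^j$ be $X_n$ conditioned on $|s_n\Rad_n-m_n^j|\le L_n$. Proposition~\ref{prop:local} gives $\Pyr(s_nX_n^j)\to\mathcal Q_j$.

Restricting Lipschitz maps to these pieces shows that every limit of measurements of $s_nX_n$ equals $\sum_{1\le j\le J}p_j\pi_j$ plus a nonnegative measure, with $\pi_j\in\M(\mathcal Q_j)$. By \eqref{eq:minkowski}, it is within $\eta$ of $\M(\mathcal Q)$. As $\eta$ is arbitrary, this proves the upper inclusion.

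For the lower inclusion, take $\pi=\sum_{j\ge0}p_j\pi_j\in\M(\mathcal Q)$. By density, we may assume that $\pi_0=\sum_{i=1}^kq_i\delta_{z_i}$. On $s_nX_n^j$, $1\le j\le J$, choose $1$-Lipschitz maps whose laws tend to $\pi_j$. Let $\rho_n'$ be the part of $\rho_n$ outside the intervals of radius $2L_n$. Cut $[0,\infty)$ into consecutive intervals of length $2R$, fix an integer $K\ge1/\eta$, and discard the residue class of intervals modulo $K$ with the least $\rho_n'$-mass. This loses mass at most $\eta$.

The remaining blocks have bounded length and are $2R$-separated. By Lemma~\ref{lem:cc}(iii), all of them have $\rho_n'$-mass at most $2\eta$ for large $n$. Collect consecutive blocks into $k$ groups whose masses are in the proportions $q_i$, up to an error $2\eta$ each. Send the points of the remainder whose radius falls in the $i$th group to $z_i$.

Distinct pieces and blocks are at distance at least $2R=\operatorname{diam}Q$ for large $n$. So the combined map is $1$-Lipschitz, and it extends to $s_nX_n$. Its law is within $Ck\eta+o(1)$ of $\pi$. Let $\eta\downarrow0$.
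\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:all}]
Theorem~\ref{thm:sum} applies to a subsequence of any given subsequence. If $s=\infty$, it gives the form (I). If $s<\infty$, at most one center has finite $b$, by Lemma~\ref{lem:cc}(i), and we get the form (II).

For the converse, the limits of full sequences form a closed set, by a diagonal argument. By \eqref{eq:minkowski} and Lemma~\ref{lem:ext}(ii), it is enough to realize finite sums with compactly supported $\nu_j$. For large $n$, take $\rho_n=p_0\delta_{m_n^0}+\sum_{j\ge1}p_j(\nu_j+m_n^j)$ with the following choices:
\[
\begin{array}{llll}
\text{(I)}& s_n=\sqrt n,& m_n^0=n,& m_n^j=\sqrt n\arsinh a_j+j\log n;\\[2pt]
\text{(II)}& s_n=s+(\log n)^{-1/2},& m_n^0=2s_n\ell_n,& m_n^j=s_n\ell_n/j.
\end{array}
\]
The centers and their mutual distances tend to infinity, and Theorem~\ref{thm:sum} gives the required limits.
\end{proof}

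\section{Rigidity and criteria for convergence}

We call the models $\Cyl_a(\nu)$ with $a>0$ and $\Hor_s(\nu)$ with $s>0$ the \emph{Gaussian models}.

\subsection{Railway pyramids}

\begin{lem}\label{lem:array}
No Gaussian model equals a pyramid $\Hor_0(\nu)$ or $\Cyl_0(\nu)$. If $\nu((0,\infty))>0$, then $\Hor_0(\nu)$ is not of the form $\Pyr(Y)$, and $\Hor_0(\nu)=\Hor_0(\nu')$ implies $\nu=\nu'$.
\end{lem}
\begin{proof}
Let $\phi$ be a bounded Lipschitz function of finitely many variables $(d_{ij})_{i<j}$, nondecreasing in each. For independent random points $y_i$ of an mm-space $Y$, the number $\E\phi((d(y_i,y_j))_{i<j})$ is box-continuous in $Y$ and monotone under $\prec$. So its supremum over a pyramid equals its supremum over the generators.

For a Gaussian model this supremum is $\sup\phi$, because the distances tend to infinity in probability as $k\to\infty$. For $\Pyr(Y)$ it is attained at $Y$. For $\Hor_0(\nu)$ it is approached by using many branches of equal weight, and it equals $\E\phi((\Delta_{ij}))$. Here the $T_i$ are independent with law $\nu$, and
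\[\Delta_{ij}=\max\{|T_i-T_j|,T_i+T_j\}=T_i^++T_j^++|T_i^--T_j^-|.\]
The choice $\phi=1-e^{-d_{12}}$ proves the first assertion.

The functions $\phi$ determine laws, so $\Hor_0(\nu)$ determines the law of the infinite array $(\Delta_{ij})$. Almost surely each $T_i$ is approximated by other $T_j$, and therefore
\[2T_i^+=\inf\{\Delta_{ij}+\Delta_{ik}-\Delta_{jk}\mid j,k\text{ distinct and different from }i\}.\]
For the distance array of an mm-space the same infimum is zero almost surely. This excludes $\Pyr(Y)$ when $\nu((0,\infty))>0$. Moreover, the array determines all $T_i^+$, and hence all $|T_i^--T_j^-|$. Almost surely some $T_j^+$ is positive, so that $T_j^-=0$. The array thus determines every $T_i$, and its law determines $\nu$.
\end{proof}

In particular $\Pyr_0^\star$ is not associated with an mm-space. For $\Pyr_\lambda^\star$ with $\lambda>0$ this was shown in \cite{Y1}.

\subsection{Gaussian models}

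For a kernel $D$ of a Gaussian model, write $\mathcal W(D,\nu)$ for the pyramid and $W_k(D,\nu)$ for its $k$th generator. Let $\Phi$ be the distribution function of $\gamma^1$. The Gaussian isoperimetric inequality \cite{Borell,ST} says that if $A\subset\R^k$ is closed and $\gamma^k(A)\ge\Phi(z)$, then the closed $w$-neighborhood of $A$ has measure at least $\Phi(z+w)$.

\begin{lem}[Ehrhard symmetrization]\label{lem:ehr}
Let $F\colon\R\times\R^k\to\R$ be $1$-Lipschitz for $D$. There is a function $F^*\colon\R\times\R\to\R$, $1$-Lipschitz for $D$ and nondecreasing in its second variable, such that $F^*(t,\cdot)_*\gamma^1=F(t,\cdot)_*\gamma^k$ for all $t$.
\end{lem}
\begin{proof}
Put $F^*(t,z)=\min\{c\mid\gamma^k(F(t,\cdot)\le c)\ge\Phi(z)\}$ and $w=|z-z'|$. On the closed $w$-neighborhood of $\{F(t,\cdot)\le F^*(t,z)\}$, we have $F(t',\cdot)\le F^*(t,z)+D(t,t',w)$. This neighborhood has measure at least $\Phi(z+w)\ge\Phi(z')$. Hence $F^*(t',z')\le F^*(t,z)+D(t,t',w)$.
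\end{proof}

\begin{lem}[Coupling of heights]\label{lem:couple}
Suppose that $\mathcal W(D',\nu')\subset\mathcal W(D,\nu)$. There is a coupling $(T,T')$ of $\nu$ and $\nu'$ with the following property. Let $Z$ have law $\gamma^1$ and be independent of $(T,T')$. For every $g\colon\R^2\to\R$ that is $1$-Lipschitz for $D'$, there is $g^*\colon\R^2\to\R$, $1$-Lipschitz for $D$ and nondecreasing in its second variable, such that $(T,g^*(T,Z))$ and $(T,g(T',Z))$ have the same law.
\end{lem}
\begin{proof}
Let $\mathcal L$ be the set of laws of $(t,h(t,z))$ under $\nu\otimes\gamma^1$, where $h$ is $1$-Lipschitz for $D$ and nondecreasing in $z$. Tightness of such laws makes the functions $h$ locally uniformly bounded. By the Arzel\`a--Ascoli theorem, $\mathcal L$ is weakly closed.

Each $W_k(D',\nu')$ is a box limit of spaces dominated by generators of $\mathcal W(D,\nu)$. Box closeness gives approximate isomorphisms \cite[Lemma~4.22]{Shioya}. So for some $K=K(k)$ there is a Borel map
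\[(T_k',Z_{k,1},\dots,Z_{k,k})\colon W_K(D,\nu)\to W_k(D',\nu')\]
that is $1$-Lipschitz up to $1/k$ outside a set of measure at most $1/k$, and whose law is within $1/k$ of $\nu'\otimes\gamma^k$. Let $T_k$ be the first coordinate of the domain, and put $Z_{k,i}=0$ for $i>k$. By tightness, a subsequence of $(T_k,T_k',Z_{k,1},Z_{k,2},\dots)$ converges in law in $\R^{\mathbb N}$ to some $(T,T',Z_1,Z_2,\dots)$. Here $(T,T')$ couples $\nu$ and $\nu'$, and the $Z_i$ are independent standard Gaussian variables.

Fix $g$ and $i$. By Lemma~\ref{lem:ext}(i), $g(T_k',Z_{k,i})$ is $1/k$-close to a $1$-Lipschitz function outside a set of measure at most $1/k$. Lemma~\ref{lem:ehr} and closedness put the law of $(T,g(T',Z_i))$ in $\mathcal L$. For bounded $\psi$, the variables $\psi(Z_i)-\E\psi(Z_i)$ are bounded and orthogonal, so they tend to zero weakly in $L^2$. Consequently $(T,T',Z_i)$ converges in law to $(T,T',Z)$ with $Z$ independent of $(T,T')$. A second use of closedness puts the law of $(T,g(T',Z))$ in $\mathcal L$.
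\end{proof}

\begin{prop}\label{prop:horo}
Two equal Gaussian models are either cylinders with the same $a$, or horocones with the same $s$ and the same $\nu$.
\end{prop}
\begin{proof}
First assume only that $\mathcal W(D',\nu')\subset\mathcal W(D,\nu)$, and take the coupling of Lemma~\ref{lem:couple}. For $\tau\in\mathbb Q$ and $w\in\mathbb N$, let $g$ be the $D'$-distance to the set $\{(t',z)\mid t'\ge\tau,\ z\le-w\}$. For $\nu$-almost every $t$, and simultaneously for these countably many $g$, the law of $g^*(t,Z)$ is the conditional law of $g(T',Z)$ given $T=t$.

Fix such a $t$, and a rational $\tau$ with $p\coloneqq\mathbb P(T'\ge\tau\mid T=t)>0$. Conditionally, $g(T',Z)=0$ with probability $p\Phi(-w)$. This exceeds $\Phi(-w-1)$ for large $w$, and then $g^*(t,-w-1)\le0$. On the event $\{T'\ge\tau,\ Z\ge0\}$, whose conditional probability is $p/2$, formula \eqref{eq:kernels} gives $g(T',Z)\ge D'(\tau,\tau,w)$. Choose $z_0>0$ with $1-\Phi(z_0)<p/2$. Then $g^*(t,z_0)\ge D'(\tau,\tau,w)$. Since $g^*$ is $1$-Lipschitz,
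\begin{equation}\label{eq:growth}
D'(\tau,\tau,w)\le D(t,t,w+1+z_0)\qquad\text{for all large }w\in\mathbb N.
\end{equation}
For a cylinder, $D(t,t,w)=aw$. For a horocone, $D(t,t,w)=2s\log w+2t+o(1)$ as $w\to\infty$.

If the pyramids are equal, \eqref{eq:growth} applies in both directions. So the models have the same type, and $a=a'$ or $s=s'$. In the horocone case, \eqref{eq:growth} now gives $\tau\le t$. Hence $T'\le T$ almost surely, and $\nu'$ is stochastically dominated by $\nu$. By symmetry, $\nu=\nu'$.
\end{proof}

\subsection{Cancellation of the Gaussian factor}

In this subsection all metrics are Euclidean. Let $\mathcal G$ be the set of $1$-Lipschitz images of $\gamma^1$ in $\R$. It is weakly closed by the Arzel\`a--Ascoli theorem. By Lemma~\ref{lem:ehr}, it contains every $1$-Lipschitz image of $\gamma^k$ in $\R$.

\begin{lem}\label{lem:flat}
Let $H\colon\R\times\R^k\to\R$ be $1$-Lipschitz, and let $u<v$. If $|H(u,x)-H(v,x)|=v-u$ for all $x$, then $H(u,\cdot)$ and $H(v,\cdot)$ are constant.
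\end{lem}
\begin{proof}
Put $h=H(u,\cdot)$ and $l=v-u$. By continuity, and after changing the sign of $H$ if necessary, $H(v,\cdot)=h+l$. Then
\[h(x)-h(x')\le\sqrt{l^2+|x-x'|^2}-l\le|x-x'|^2/(2l)\]
for all $x,x'$. So $h$ has zero derivative everywhere.
\end{proof}

\begin{lem}\label{lem:dich}
Let $H\colon\R\times\R^k\to\R$ be $1$-Lipschitz with $H_*(\nu\otimes\gamma^k)=\nu$. If $\nu\notin\mathcal G$, there is an isometry $\iota$ of $\R$ such that $H(t,x)=\iota(t)$ for all $t\in\supp\nu$ and all $x$.
\end{lem}
\begin{proof}
Let $T_1,T_2$ have law $\nu$ and let $x_1,x_2,\dots$ have law $\gamma^k$, all independent. Put $H_0(t)=t$ and $H_j(t)=H(H_{j-1}(t),x_j)$. By induction, $H_j(t)$ is a $1$-Lipschitz function of $(t,x_1,\dots,x_j)$. The laws of $(H_j(T_1),H_j(T_2))$ have both marginals equal to $\nu$. Their Ces\`aro means therefore have a weak subsequential limit $\Lambda$. Since $H$ is continuous, $\Lambda$ is stationary for the random map
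\[(u,v)\longmapsto(H(u,x),H(v,x)),\qquad x\text{ of law }\gamma^k.\]
The distance $|H_j(T_1)-H_j(T_2)|$ is nonincreasing in $j$, and its limit has the law of $|u-v|$ under $\Lambda$.

Suppose that $\Lambda$ is concentrated on the diagonal. By Fubini's theorem, there is $t_0$ with $H_j(t_0)-H_j(T_2)\to0$ almost surely. The laws of $H_j(t_0)$ belong to $\mathcal G$ and converge to $\nu$. This contradicts $\nu\notin\mathcal G$.

So $\Lambda(u\ne v)>0$. The random map does not increase $|u-v|$ and preserves its law, so it preserves $|u-v|$ almost surely. This has two consequences. First, the measure $\Lambda'=\Lambda(\,\cdot\mid u\ne v)$ is stationary. Second, by continuity and Lemma~\ref{lem:flat}, for $\Lambda'$-almost every $(u,v)$ the functions $H(u,\cdot)$ and $H(v,\cdot)$ are constants at distance $|u-v|$.

Take independent $(U,V)$, $T$, and $x$ with laws $\Lambda'$, $\nu$, and $\gamma^k$. The pair $(H(U,x),H(V,x))$ is a function of $(U,V)$ alone, so it is independent of $H(T,x)$. Thus $H(\cdot,x)$ preserves the law of the triple $(U,V,T)$. As before, it preserves $|T-U|$ and $|T-V|$ almost surely. Fix a typical pair $(u,v)$, and let $\iota$ be the isometry of $\R$ taking $u,v$ to $H(u,0),H(v,0)$. A real number is determined by its distances to two distinct points. Hence $H(t,x)=\iota(t)$ for almost every $(t,x)$, and by continuity on all of $\supp\nu\times\R^k$.
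\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:rigid}]
Lemma~\ref{lem:array} and Proposition~\ref{prop:horo} prove (i). They also show that equal cylinders have the same $a$. If $a=0$, the two measures define isomorphic mm-spaces, because $\prec$ is a partial order \cite[Proposition~2.11]{Shioya}. An isometry between subsets of $\R$ extends to $\R$, so $\nu\sim_0\nu'$.

For $a>0$, rescale to $a=1$ and suppose that $\Cyl_1(\nu)=\Cyl_1(\nu')$. We may assume that one of the measures, say $\nu$, is not in $\mathcal G$. Apply Lemma~\ref{lem:couple} in both directions to $g(t,z)=t$. This gives $1$-Lipschitz functions $F,F'$ on $\R^2$ with
\[F_*(\nu\otimes\gamma^1)=\nu',\qquad F'_*(\nu'\otimes\gamma^1)=\nu.\]
Lemma~\ref{lem:dich} applies to $H(t,x_1,x_2)=F'(F(t,x_1),x_2)$. It forces $|F(t,x)-F(t',x)|=|t-t'|$ for all $t,t'\in\supp\nu$ and all $x$. The support has at least two points, since $\nu\notin\mathcal G$. By Lemma~\ref{lem:flat}, $F(t,x)$ is independent of $x$ for $t\in\supp\nu$. So $F$ is an isometry carrying $\nu$ to $\nu'$.

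Conversely, isometric measures give the same cylinder. If $\nu$ is an $a$-Lipschitz image of $\gamma^1$, then the $k$th generator of $\Cyl_a(\nu)$ lies between $a(\R^k,\gamma^k)$ and $a(\R^{k+1},\gamma^{k+1})$ in the order $\prec$. Hence $\Cyl_a(\nu)=\Cyl_a(\delta_0)$.
\end{proof}

\subsection{Criteria for convergence}

\begin{proof}[Proof of Theorem~\ref{thm:iff}]
Assertion (iii) follows from Theorems~\ref{thm:sum}, \ref{thm:miy}, and~\ref{thm:rigid}. Sufficiency in (i) is Proposition~\ref{prop:local} with $m_n=s_n\ell_n$.

Suppose that $\Pyr(s_nX_n)$ converges to a single model. By Theorem~\ref{thm:miy}, every subsequence as in Theorem~\ref{thm:sum} has exactly one center $m_n$, and its weight is one. So $s_n\Rad_n-m_n$ converges in law along it. It follows that the whole sequence $s_n(\Rad_n-r_n)$ is tight. If the model is a nondegenerate $\Hor_s(\nu)$, then Theorem~\ref{thm:rigid}(i) and Table~\ref{tab} show that $s_n\to s$, and that $s_n(\Rad_n-\ell_n)$ converges in law to $\nu$, along each such subsequence. This proves necessity in (i).

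For (ii), we may now assume tightness in both directions. Consider a subsequence on which Proposition~\ref{prop:local} applies with $m_n=s_nr_n$ and limit law $\nu'$, and let $T$ have law $\nu'$. Write $a'$ for the parameter $a$ of the table. By \eqref{eq:alpha} and the estimate following it, $s_n\arsinh(n^{-1/2}\sinh\Rad_n)$ converges in law in $[0,\infty]$ to
\[(T+b)^+\ \ (s=0),\qquad s\arsinh e^{(T+b)/s}\ \ (0<s<\infty),\qquad a'\ \ (s=\infty).\]
This limit vanishes almost surely exactly in the line row and in the degenerate case of the railway row. By Theorem~\ref{thm:rigid}, the second condition in (ii) therefore holds along the subsequence if and only if the limit pyramid is a cylinder with parameter $a$. That cylinder is then $\Cyl_a(\nu')$, and it equals $\Cyl_a(\nu)$ if and only if $\nu'\sim_a\nu$. Every subsequence has a further subsequence of this kind, which proves (ii).
\end{proof}

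\section{Sharpness of the railway rates}

The lower bounds come from two-point measurements. Suppose that a measurement of a space is at Prokhorov distance less than $\eps$ from the uniform measure on two points at distance $l>2\eps$. Taking preimages of the closed $\eps$-balls gives closed sets $A,B$ with
\begin{equation}\label{eq:AB}
\mu(A),\mu(B)\ge\tfrac12-\eps,\qquad d(A,B)\ge l-2\eps.
\end{equation}
The complement of $A\cup B$ has mass at most $2\eps$. The pyramid $\Hor_0(\delta_{1/2})$ contains the uniform two-point space with $l=1$, and $\Pyr^\star_\lambda$ contains the one with $l=\lambda$.

\begin{lem}\label{lem:lambda}
If $0\le\lambda<\lambda'\le N$, with $N$ an integer, and $\Delta\coloneqq\lambda'-\lambda\le1$, then $d_\Pi(\Pyr^\star_\lambda,\Pyr^\star_{\lambda'})\ge\Delta/(64N2^N)$.
\end{lem}
\begin{proof}
Otherwise the $(N,N)$-measurement sets have Hausdorff distance less than some $\eps<\Delta/32$. A generating tree of $\Pyr^\star_\lambda$ then contains sets as in \eqref{eq:AB}, with $d(A,B)\ge\lambda+\Delta/2$. They cannot both meet $\{\lambda/2\le t<\lambda/2+\Delta/4\}$, so assume that $B$ misses it. On each branch meeting $B$, let $t_i$ be the lowest point of $B$. The interval $(t_i-\Delta/4,t_i)$ misses $A\cup B$, and its mass is $e^{\Delta/4}-1$ times that of $[t_i,\infty)$. Summing over the branches gives $2\eps\ge\frac\Delta4(\frac12-\eps)\ge\Delta/16$, a contradiction.
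\end{proof}

\begin{proof}[Proof of the lower bounds in Theorem~\ref{thm:rate}]
(i) Put $\eps=\frac14s\log(1/s)$, and suppose that the distance is less than $\eps/4$. The term $N=1$ of \eqref{eq:dPi} gives sets as in \eqref{eq:AB}, with $l=1$, on the sphere of height $1/2$. Lemma~\ref{lem:sphere}(iii) and \eqref{eq:upper} yield
\[1-2\eps\le2s\log\bigl(1+8\sqrt\eps\,e^{1/(2s)}\bigr).\]
Equivalently, $s^{1/4}\le e^{-1/(2s)}+8\sqrt\eps$, which is false for small $s$.

(ii) Write $\beta=\beta_n$ and $\lambda_n=\beta\log n$, and let $e_n$ be the distance in question. Lemma~\ref{lem:lambda} and the upper bound with $\lambda_n$ in place of $\lambda$ give, for large $n$,
\begin{equation}\label{eq:en}
e_n\ge c|\lambda_n-\lambda|-C\beta,
\end{equation}
where $c>0$ depends only on $\lambda$. It remains to show that eventually $e_n\ge c'\beta$, with $c'>0$ depending only on $\lambda$. If this fails, a diagonal choice gives dimensions $n\to\infty$ and parameters $\beta$ with $\lambda_n\to\lambda$ and $e_n=o(\beta)$. By \eqref{eq:en}, $\lambda_n-\lambda=O(\beta)$. Since $\lambda_n/\beta=\log n$, this forces $\lambda>0$. We obtain sets $A,B\subset\beta\,\mathrm P\mathbb B^n_\beta$ as in \eqref{eq:AB}, with $l=\lambda$ and $\eps=o(\beta)$.

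Use the coordinate $y=\beta(r-\log n)$. By Lemma~\ref{lem:beta}, its density is at least $e^{-y}/2$ for $y\ge2\beta$ and large $n$. The layer $2\beta\le y\le3\beta$ thus has mass at least $\beta/3$. So it contains a sphere $\{y=y_*\}$ on which $A\cup B$ has $\sigma$-measure $1-o(1)$. Let $A_*,B_*\subset S^{n-1}$ be the traces of $A,B$ on this sphere.

Fix $M>1$. If the segment $2\beta\le y\le M$ of a ray meets both $A$ and $B$, then it contains an interval of length $\lambda/2$ that misses both. This interval has radial mass at least $\lambda e^{-M}/4$. Hence the directions of such rays have measure $o(1)$. Outside a set of directions of measure $o(1)$, every point of $A$ with $2\beta\le y\le M$ therefore has its direction in $A_*$. It follows that
\[\tfrac12-o(1)\le\mu(A)\le\sigma(A_*)+e^{-M}+o(1).\]
As $M$ is arbitrary, $\sigma(A_*)\ge\frac12-o(1)$, and the same holds for $B_*$.

By Lemma~\ref{lem:sphere}(iii), the $w$-distance between $A_*$ and $B_*$ tends to zero. On the chosen sphere, $e^{r-\ell_n}\le e^3\sqrt n$. So \eqref{eq:upper} gives
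\[\lambda-o(\beta)\le2\beta\log\bigl(1+o(\sqrt n)\bigr)=\lambda_n+2\beta\log\bigl(n^{-1/2}+o(1)\bigr).\]
Thus $(\lambda_n-\lambda)/\beta\to+\infty$, contradicting $\lambda_n-\lambda=O(\beta)$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{Borell} C.~Borell, \emph{The Brunn--Minkowski inequality in Gauss space}, Invent. Math. \textbf{30} (1975), 207--216.

\bibitem{DF} P.~Diaconis and D.~Freedman, \emph{Iterated random functions}, SIAM Rev. \textbf{41} (1999), 45--76.

\bibitem{Ehrhard} A.~Ehrhard, \emph{Sym\'etrisation dans l'espace de Gauss}, Math. Scand. \textbf{53} (1983), 281--301.

\bibitem{EKM} S.~Esaki, D.~Kazukawa, and A.~Mitsuishi, \emph{Convergence of cones of metric measure spaces and its application to Cauchy distribution}, arXiv:2402.14331.

\bibitem{Gromov} M.~Gromov, \emph{Metric structures for Riemannian and non-Riemannian spaces}, Birkh\"auser, 2007.

\bibitem{Kazukawa} D.~Kazukawa, \emph{Convergence of metric transformed spaces}, arXiv:2008.04038.

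\bibitem{Ledoux} M.~Ledoux, \emph{The concentration of measure phenomenon}, American Mathematical Society, 2001.

\bibitem{Lions} P.-L.~Lions, \emph{The concentration-compactness principle in the calculus of variations. The locally compact case, part 1}, Ann. Inst. H. Poincar\'e Anal. Non Lin\'eaire \textbf{1} (1984), 109--145.

\bibitem{Miyamoto} T.~Miyamoto, \emph{Direct sums and decompositions of Gromov's pyramids}, arXiv:2604.12302.

\bibitem{MV} C.~Mukherjee and S.~R.~S.~Varadhan, \emph{Brownian occupation measures, compactness and large deviations}, Ann. Probab. \textbf{44} (2016), 3934--3964.

\bibitem{OS} R.~Ozawa and T.~Shioya, \emph{Limit formulas for metric measure invariants and phase transition property}, Math. Z. \textbf{280} (2015), 759--782.

\bibitem{Shioya} T.~Shioya, \emph{Metric measure geometry}, IRMA Lectures in Mathematics and Theoretical Physics, vol.~25, European Mathematical Society, 2016.

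\bibitem{ST} V.~N.~Sudakov and B.~S.~Tsirelson, \emph{Extremal properties of half-spaces for spherically invariant measures}, J. Soviet Math. \textbf{9} (1978), 9--18.

\bibitem{Wendel} J.~G.~Wendel, \emph{Note on the gamma function}, Amer. Math. Monthly \textbf{55} (1948), 563--564.

\bibitem{Y1} S.~Yokota, \emph{Poincar\'e beta balls: radial laws, hyperbolic shell metric transforms, and critical-limit regimes}, arXiv:2607.26979.

\bibitem{Y2} S.~Yokota, \emph{Radial hyperbolic measures: shell geometry, pyramid limits, and Gaussian phase transitions}, arXiv:2607.27605.

\bibitem{Y3} S.~Yokota, \emph{Funk beta balls: exact potentials and a three-phase pyramid diagram}, arXiv:2609.27752.

\end{thebibliography}

\end{document}
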